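\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\ODRT}{\mathsf{ODRT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs in the reverse mathematics\\ of variable words}
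\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Patey recently showed that the Ordered Variable Word theorem does not imply Ramsey's theorem for pairs, that $\ACA_0$ proves the Carlson-Simpson Lemma in each dimension, and that the one-dimensional case is strictly weaker than $\ACA_0$. We give shorter proofs of all three theorems. The proof in $\ACA_0$ is a finite induction followed by K\"onig's lemma, with no forcing. The two separations come from a single argument: the computability-theoretic requirements are first confined to finite blocks, and an ultrafilter then selects from these blocks according to the coloring.
\end{abstract}

\section{Introduction}

Ramsey's theorem for $n$-tuples ($\RT^n$) provides an infinite homogeneous set for any finite coloring of $[\NN]^n$. Its dual, found by Carlson and Simpson, has partitions in place of subsets. Let $(\NN)^\alpha$ be the space of partitions of $\NN$ with exactly $\alpha$ classes.

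\begin{theorem}[Dual Ramsey theorem~\cite{CS}]
If $k$ is finite and $(\NN)^k$ is split into finitely many Borel sets, then one of these sets contains all the $k$-class coarsenings of some member of $(\NN)^\omega$.
\end{theorem}

The case of open sets is denoted $\ODRT^k$. Its combinatorics is best expressed with words. A \emph{variable word} over a finite alphabet $A$ is a finite or infinite sequence $w$ of letters from $A$ and variables $x_0,x_1,\dots$, in which every occurrence of $x_{j+1}$ is preceded by one of $x_j$. It is \emph{ordered} if no $x_j$ comes after an $x_{j+1}$. The number of distinct variables in $w$ is $\dim w$, and $w$ is an \emph{$n$-variable word} if $\dim w=n$. If $z$ is a variable word of length $|z|\le\dim w$, we obtain $w[z]$ by cutting $w$ just before its first $x_{|z|}$, if there is one, and replacing each $x_j$ by $z(j)$. The $n$-variable words of length $m$ form the set $A^{m,n}$, and those of finite length form $A^{<\omega,n}$.

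\begin{lemma}[Carlson-Simpson Lemma, $\CSL^n$~\cite{CS}]
Given a finite alphabet $A$ and a finite coloring $f$ of $A^{<\omega,n}$, some $\omega$-variable word $G$ makes $f(G[z])$ independent of $z\in A^{<\omega,n}$.
\end{lemma}

\begin{theorem}[Ordered Variable Word theorem, $\OVW^0$~\cite{CS}]
When $n=0$, the word $G$ can be taken ordered.
\end{theorem}

\subsection{Reverse mathematics}

We use the systems $\RCA_0$, $\WKL_0$, $\ACA_0$ and $\ACA_0^+$ of Simpson's book~\cite{Simpson}. Miller and Solomon~\cite{MS} showed that $\WKL_0$ does not prove $\OVW^0$. Liu, Monin and Patey~\cite{LMP} found a computable instance of $\OVW^0$ without $\Delta^0_2$ solutions. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} proved $\OVW^0$ in $\ACA_0$ and $\CSL^n$ in $\ACA_0^+$. We shall quote two earlier results about the Dual Ramsey theorem, both valid over $\RCA_0$.
\begin{itemize}
\item[(D1)] $\ODRT^{n+2}$ is equivalent to $\CSL^{n+1}$ for the empty alphabet (Dzhafarov, Flood, Solomon and Westrick~\cite[Theorem 3.9]{DFSW}).
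\item[(D2)] $\ODRT^{n+2}$ implies $\RT^{n+1}$ (Miller and Solomon~\cite[Theorem 2.3]{MS}).
\end{itemize}

The three theorems stated below are due to Liu and Patey~\cite{LP}. Their notion of forcing has since been adapted to Hindman's theorem~\cite{LPH}, and formalized by Patey~\cite{P26} to show that $\OVW^0$ is $\Pi^1_1$-conservative over $\RCA_0+\mathsf{B}\Sigma^0_2$. Conservation theorems of Le Hou\'erou and Patey~\cite{LHP1,LHP2} also separate $\ACA_0$ from $\OVW^0$, and from $\CSL^1$ with a fixed number of colors. They do not provide $\omega$-models or cover $\CSL^1$ with arbitrarily many colors.

\subsection{Main contributions}

We give new proofs of the three main theorems of~\cite{LP}.

\begin{maintheorem}\label{main:ovw}
There is an $\omega$-model of $\RCA_0+\OVW^0$ in which $\RT^2_2$, and therefore $\ACA_0$, fails.
\end{maintheorem}

\begin{maintheorem}\label{main:aca}
For each standard $n$, both $\CSL^n$ and $\ODRT^{n+2}$ are provable in $\ACA_0$. If $n\ge2$, each is equivalent to $\ACA_0$ over $\RCA_0$.
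\end{maintheorem}

\begin{maintheorem}\label{main:csl}
There is an $\omega$-model of $\RCA_0+\CSL^1+\ODRT^3$ in which $\ACA_0$ fails.
\end{maintheorem}

In~\cite{LP}, Main Theorem~\ref{main:aca} is reached by proving a low$_2$ basis theorem for $\OVW^0$ by forcing, formalizing it, and applying it infinitely many times. We never solve these intermediate instances of $\OVW^0$. Each one is replaced by a finite list of candidates for the next variable, and all the choices are made at the end by K\"onig's lemma.

The separations of~\cite{LP} use conditions carrying finitely many stems, which must keep a matching property with respect to the coloring. Main Theorem~\ref{main:csl} requires two further notions of forcing, strong preservation theorems for an infinite Hales-Jewett theorem and for a level version of $\OVW^0$, and a preservation theorem for a cohesive version of $\CSL^1$. We need none of these. We first build a sequence of finite \emph{blocks} in which any stem can meet any given requirement, without asking for homogeneity. A purely combinatorial lemma then tells us which blocks to use. The same argument gives both separations. Its one additional tool is the existence of idempotents in compact semigroups.

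Several ingredients are borrowed, and are proved again here. The trees of Section~\ref{sec:trees} are, up to the choice of lengths, the Graham-Rothschild tree and the stability tree of~\cite{LP}. Lemma~\ref{lem:match} is a form of the full-match lemma of~\cite[Section 2]{LP}, which follows Towsner~\cite{Towsner}. Treating old variables as letters in order to lower the dimension goes back to~\cite{CS}. The diagonalization in Lemma~\ref{lem:block} and the merging of variables in Lemma~\ref{lem:merge} are taken from~\cite[Sections 3 and 4]{LP}. Finite configurations that survive every coloring are in the spirit of Seetapun's argument~\cite{SS}. The use of idempotents is the method of Galvin and Glazer, applied to variable words in~\cite{BBH,HM}. What is new is the induction of Section~\ref{sec:aca}, and the use of Lemma~\ref{lem:select} to treat the requirements and the coloring separately.

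\subsection{Organization of the paper}

Section~\ref{sec:trees} contains the finite combinatorics. Main Theorem~\ref{main:aca} is proved in Section~\ref{sec:aca}. Independently of that section, Sections~\ref{sec:select} and~\ref{sec:hyp} prove Main Theorems~\ref{main:ovw} and~\ref{main:csl}. Section~\ref{sec:low} recovers the low$_2$ basis theorem, which is not used elsewhere.

\subsection{Notation}

\emph{Words.} We write $A^*$ for the set of finite words over $A$, $\epsilon$ for the empty word, and $w\uh t$ for the prefix of $w$ of length $t$. Juxtaposition is concatenation, while $v\cat u$ is concatenation after renaming each $x_j$ in $u$ to $x_{j+\dim v}$. The letters $G,U,V,W$ stand for $\omega$-variable words. Substitution is associative, that is, $w[v][z]=w[v[z]]$, and it preserves being ordered. For a finite variable word $u$, we let $\head(u)$ be its shortest prefix containing all its variables, and
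\[
P(u)=\{u[\sigma]:\sigma\in A^{\dim u}\}.
\]

\noindent\emph{Variables as letters.} Put $e_t=x_0\cdots x_{t-1}$ and $A_t=A\cup\{x_0,\dots,x_{t-1}\}$. A variable word over the alphabet $A_t$ uses $x_t,x_{t+1},\dots$ as its own variables. Prefixing $e_t$ turns it into a variable word over $A$, and $(e_tw)[e_tz]=e_t\,w[z]$. Suppose that $z$ is a variable word over $A$ of length $t$, and that each symbol of $y'$ is a letter of $A$ or a variable of $z$. Then
\begin{equation}\label{eq:pointer}
zy'=(e_ty)[z]\quad\text{for some }y\in A_t^{|y'|}.
\end{equation}
To get $y$, replace each variable of $y'$ by $x_j$, where $j$ is a position that this variable occupies in $z$.

Taking $A=\emptyset$ and $t=1$ shows that $\CSL^{n+1}$ for the empty alphabet is the same as $\CSL^n$ for one letter. With (D1), this gives
\begin{equation}\label{eq:odrt}
\RCA_0\vdash\CSL^n\to\ODRT^{n+2}.
\end{equation}
Since $\OVW^0$ is trivial for the empty alphabet, it also lets us assume from now on that $A$ contains a letter $0$.

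\smallskip\noindent\emph{Types.} Let $f$ color variable words. The \emph{type} of a finite $t$-variable word $w$ is the map $\tp_f(w):z\mapsto f(w[z])$, where $z$ ranges over the variable words of length $t$. If $f$ has finitely many colors, there are finitely many types for each $t$.

\smallskip\noindent\emph{Fusion.} Write $W'\le_tW$ if $W'=W[V]$ for some $V$ beginning with $e_t$. This relation is transitive. It implies that $W'[z]=W[z]$ for $|z|<t$, and that $W'$ agrees with $W$ up to the first $x_t$ of $W$. Consequently, if $t_0<t_1<\cdots$ and $W_{s+1}\le_{t_s}W_s$ for all $s$, then the $W_s$ converge to an $\omega$-variable word $W$ with $W\le_{t_s}W_s$ for all $s$. It is ordered if all the $W_s$ are.

\section{Hales-Jewett trees}\label{sec:trees}

\begin{theorem}[Hales-Jewett~\cite{HJ,Shelah}, $\RCA_0$]
There is a primitive recursive function $HJ$ with the following property. If $1\le|B|\le a$ and $N=HJ(a,k)$, then every $k$-coloring of $B^N$ is constant on $\{h[b]:b\in B\}$ for some $h\in B^{N,1}$.
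\end{theorem}

Fix $A$ and $k\ge1$. Let $N_0=0$ and $N_{n+1}=N_n+HJ(|A|+N_n,k^m)$, where $m$ is the number of variable words of length $N_n$. Let $\T(n)$ be the set of $n$-variable words of length $N_n$ in which each $x_j$ first occurs in $[N_j,N_{j+1})$. These sets are the levels of a computable, computably bounded tree $\T$, whose paths are $\omega$-variable words. The ordered nodes form a subtree $\T^<$.

\begin{lemma}[$\RCA_0$]\label{lem:tree}
Let $g$ be a $k$-coloring of the variable words of length $N_n$.
\begin{itemize}
\item[(a)] There is $u\in\T^<(n)$ such that $g$ is constant on $P(u)$.
\item[(b)] There is $u\in\T(n)$ such that, for $|z|=n$, the color $g(u[z])$ depends only on $\head(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $g$ be given for $n+1$, and put $t=N_n$.

For (b), color $y\in A_t^{N_{n+1}-t}$ by $\tp_g(e_ty)$. The Hales-Jewett theorem gives a 1-variable word $h$ over $A_t$ such that the words $e_t\,h[b]$, for $b\in A_t$, all have the same type $g'$. This type is a $k$-coloring of the variable words of length $t$, so the induction hypothesis provides $u\in\T(n)$ for it. Let $u'=(e_th)[ux_n]\in\T(n+1)$. If $|z|=n$ and $b$ is a letter or a variable of $z$, then by~\eqref{eq:pointer} there is $b'\in A_t$ with $u'[zb]=(e_t\,h[b'])[u[z]]$. Hence $g(u'[zb])=g'(u[z])$, which depends only on $\head(z)=\head(zb)$. Every other variable word of length $n+1$ is its own head.

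For (a), do the same with $y$, $h$ and $b$ over $A$. Then $u'=u\cat h$ is ordered, and $g(u'[\sigma b])=g'(u[\sigma])$ for $\sigma\in A^n$ and $b\in A$.
\end{proof}

\begin{definition}
Let $\M$ be an $\omega$-model of $\WKL_0$, and let $D\in\M$ be a set of finite variable words that is closed under extension. We call $D$ a \emph{bar} if every $\omega$-variable word in $\M$ has a prefix in $D$, and an \emph{ordered bar} if every ordered one does.
\end{definition}

\begin{lemma}\label{lem:bar}
An ordered bar contains $\T^<(n)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The bounded tree $\T^<\setminus D$ is in $\M$ and has no path in $\M$, so it is finite.
\end{proof}

\section{Carlson-Simpson Lemma in $\ACA_0$}\label{sec:aca}

The following theorem produces pre-homogeneous words in all dimensions at once.

\begin{theorem}[$\ACA_0$]\label{thm:prehom}
For every finite coloring $f$ of the finite variable words over $A$, there is an $\omega$-variable word $G$ such that $f(G[z])=f(G[\head(z)])$ for all finite $z$.
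\end{theorem}

We first derive the main theorem from it.

\begin{proof}[Proof of Main Theorem~\ref{main:aca}]
Words without variables have empty head, so Theorem~\ref{thm:prehom} includes $\CSL^0$. Assume $\CSL^n$ and let $f$ color $A^{<\omega,n+1}$. Extend $f$ to all finite variable words and take $G$ as in the theorem. By $\CSL^n$, there are $V$ and $c$ such that $f(G[V[u]x_n])=c$ for all $u\in A^{<\omega,n}$. Any $z\in A^{<\omega,n+1}$ has a head of the form $ux_n$, and then $V[z]$ has head $V[u]x_n$. So $f(G[V][z])=c$, which proves $\CSL^{n+1}$.

By external induction and~\eqref{eq:odrt}, $\ACA_0$ proves $\CSL^n$ and $\ODRT^{n+2}$. For $n\ge2$, each implies $\RT^3$ by~\eqref{eq:odrt} and (D2), and $\RT^3$ implies $\ACA_0$~\cite[Section III.7]{Simpson}.
\end{proof}

\subsection{Minimizing the number of types}

We work in $\ACA_0$. There is a countable coded $\omega$-model $\M$ of $\WKL_0$ containing $f$~\cite[Section VIII.2]{Simpson}. Quantifiers over $\M$ are number quantifiers, so all the inductions and recursions below are arithmetical.

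\begin{lemma}\label{lem:match}
Given $W\in\M$ and $t$, there are $W'\le_tW$ in $\M$ and $N\ge1$ such that the coloring $c(y)=\tp_f(W'[e_ty])$ of $A_t^*$ has the following property. For every map $g:A_t^N\to\ran c$, there is a 1-variable word $h$ over $A_t$ of length $N$ with
\[
g(h[b])=c(h[\epsilon])\quad\text{for all }b\in A_t.
\]
\end{lemma}

\begin{proof}
Choose $W'\le_tW$ in $\M$ so that $k=|\ran c|$ is least. If $U\in\M$ is an $\omega$-variable word over $A_t$, then $W'[e_tU]\le_tW$, and the coloring attached to this word is $y\mapsto c(U[y])$. By minimality, it takes all $k$ values. Hence the set $D$ of finite variable words $u$ over $A_t$ such that $c$ takes all $k$ values on $\{u[\sigma]:\sigma\in A_t^{<\dim u}\}$ is a bar.

Form $\T^<$ for the alphabet $A_t$ and $k$ colors. By Lemma~\ref{lem:bar}, there is $n\ge1$ with $\T^<(n)\subseteq D$. Put $N=N_n$. Given $g$, Lemma~\ref{lem:tree}(a) yields $u\in\T^<(n)$ such that $g$ has a constant value $\gamma$ on $P(u)$. Since $u\in D$, there is $\sigma\in A_t^{<n}$ with $c(u[\sigma])=\gamma$. Let $h=u[\sigma x_t0\cdots0]$, where the zeros pad the argument to length $n$. Then $h[\epsilon]=u[\sigma]$ and each $h[b]$ is in $P(u)$.
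\end{proof}

The map $g$ in this lemma is arbitrary. This is what will allow the alphabet to grow at later stages.

\subsection{Proof of Theorem~\ref{thm:prehom}}

Start from $W_0=x_0x_1\cdots$ and $t_0=0$. Apply Lemma~\ref{lem:match} to $W_s$ and $t_s$, taking the witnesses with least code, to obtain $W_{s+1}$ and $t_{s+1}=t_s+N$. Let $W$ be the limit and put $F(z)=f(W[z])$. If $G$ satisfies the theorem for $F$, then $W[G]$ satisfies it for $f$. So we work with $F$, and types now refer to $F$.

Let $C_s=\{\tp(e_{t_s}y):y\in A_{t_s}^*\}$. Write $t=t_s$ and $t'=t_{s+1}$. Since $W\le_{t'}W_{s+1}$, the coloring $c$ of stage $s$ satisfies $C_s\subseteq\ran c$, and $c(y)=\tp(e_ty)$ whenever $|y|<t'-t$. Therefore:
\begin{itemize}
\item[$(*)$] For every $g:A_t^{t'-t}\to C_s$, there is a 1-variable word $h$ over $A_t$ of length $t'-t$ such that $g(h[b])=\tp(e_t\,h[\epsilon])$ for all $b\in A_t$.
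\end{itemize}

Call a variable word $w$ \emph{flat} if $F(w[zb])=F(w[z])$ whenever $|z|<\dim w$ and $b$ is a letter or a variable of $z$. It suffices to find a flat $\omega$-variable word, since the symbols that follow the head of $z$ can then be deleted one at a time.

\begin{claim}
For all $s$ and $y\in A_{t_s}^*$, there is an $s$-variable word $v$ of length $t_s$, in which each $x_j$ first occurs before position $t_{j+1}$, such that $(e_{t_s}y)[v]$ is flat.
\end{claim}

\begin{proof}
For $s=0$, take $v=\epsilon$. For the step, let $t=t_s$, $t'=t_{s+1}$, $y\in A_{t'}^*$ and $w=e_{t'}y$. For $y'\in A_t^{t'-t}$, the $t$-variable word $w[e_ty']$ begins with $e_t$, so its type $g(y')$ lies in $C_s$. Take $h$ as in $(*)$, and consider the $(t+1)$-variable word $w'=w[e_th]$. We have
\[
w'[e_t]=e_t\,h[\epsilon]\qquad\text{and}\qquad w'[e_tb]=w[e_t\,h[b]]\quad(b\in A_t),
\]
and all these words have the same type. By~\eqref{eq:pointer},
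\begin{equation}\label{eq:flat}
F(w'[zb])=F(w'[z])\quad\text{if $|z|=t$ and $b$ is a letter or a variable of $z$.}
\end{equation}
The induction hypothesis, applied to $h[\epsilon]$, gives $v$ such that $w'[v]=(e_t\,h[\epsilon])[v]$ is flat. Then $w'[vx_s]$ is flat too. Indeed, for $|z|<s$ the condition is the one for $w'[v]$, and for $|z|=s$ it is~\eqref{eq:flat} applied to $v[z]$. Finally $w'[vx_s]=w[v']$, where $v'=(e_th)[vx_s]$ extends $v$, has length $t'$, and has $s+1$ variables.
\end{proof}

Consider the finite flat words $w$ such that $|w[e_j]|<t_{j+1}$ for all $j\le\dim w$. They form a tree in which the predecessors of $w$ are the words $w[e_j]$, and each level is finite. Level $s$ is nonempty: apply the claim to $s+1$ and $y=\epsilon$, and take $v[e_s]$. K\"onig's lemma gives a path, whose union is a flat $\omega$-variable word. \qed

\section{Selecting from blocks}\label{sec:select}

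This section involves no computability. Fix $d\in\{0,1\}$. The value $0$ will serve for $\OVW^0$ and the value $1$ for $\CSL^1$. For a finite variable word $u$, put
\[
Q(u)=\{u[\epsilon]\}\ \text{ if }d=0,\qquad Q(u)=\{u[\tau]:\tau\in A^{\dim u,1}\}\ \text{ if }d=1.
\]
Both $P(u)$ and $Q(u)$ are subsets of $S=(A\cup\{x_0\})^*$.

\begin{definition}
A \emph{$k$-block} is a set $H$ of variable words of a common finite length, each containing a variable, such that for every $k$-coloring of $S$ there is $u\in H$ for which $P(u)$ and $Q(u)$ are each monochromatic. Their two colors may differ.
\end{definition}

\begin{lemma}[Selection]\label{lem:select}
Let $t_0<t_1<\cdots$, let $H_i$ be an $(i+1)$-block for each $i$, and let $F$ be a finite coloring of $S$. There are a color $c$ and a set $Y\subseteq A^*$ containing $\epsilon$ with the following property. For every $m$, there are arbitrarily large $i$, with some $a\in A^{t_i-m}$ and $u\in H_i$, such that
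\[
y\,a\,P(u)\subseteq Y\quad\text{and}\quad y\,a\,Q(u)\subseteq F^{-1}(c)\qquad\text{for all }y\in Y\cap A^m.
\]
\end{lemma}

\begin{proof}
Let $y*w$ be the result of writing $y$ over the beginning of $w$, that is, $y$ followed by the symbols of $w$ in positions $\ge|y|$. This makes $S$ a semigroup. Put $y^{-1}X=\{w:y*w\in X\}$. We use the following standard facts~\cite[Chapters 2 and 4]{HS}. The compact space $\beta S$ of ultrafilters on $S$ is a semigroup under
\[
X\in pq\iff\{y:y^{-1}X\in q\}\in p.
\]
Each map $p\mapsto pq$ is continuous, the ultrafilters containing $A^*$ form a closed subsemigroup $\beta A^*$, and every nonempty closed subsemigroup contains an idempotent (the Ellis-Numakura lemma).

Call $(p,q)\in\beta A^*\times\beta S$ \emph{realized} if for all $X\in p$ and $X'\in q$ there are arbitrarily large $i$, with some $a\in A^{t_i}$ and $u\in H_i$, such that
\begin{equation}\label{eq:realized}
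aP(u)\subseteq X\quad\text{and}\quad aQ(u)\subseteq X'.
\end{equation}

\emph{Some pair is realized.} Otherwise, by compactness, $A^*\times S$ is covered by finitely many rectangles $X_j\times X_j'$, for each of which~\eqref{eq:realized} has no solution once $i$ is large. Take $i$ large and $a=0^{t_i}$. Color $w\in S$ by the list of those sets $X_j,X_j'$ that contain $aw$. The number of colors is bounded independently of $i$, so some $u\in H_i$ has $P(u)$ and $Q(u)$ monochromatic. A rectangle that meets $aP(u)\times aQ(u)$ then contains it, a contradiction.

\emph{If $(p,q)$ is realized and $r\in\beta A^*$, then $(rp,rq)$ is realized.} Given $X\in rp$ and $X'\in rq$, pick $y\in A^*$ with $y^{-1}X\in p$ and $y^{-1}X'\in q$. If $i,a,u$ satisfy~\eqref{eq:realized} for these two sets and $t_i\ge|y|$, then $i,\,y*a,\,u$ satisfy it for $X$ and $X'$.

\emph{Some realized pair satisfies $pq=q$.} Let $(p_0,q_0)$ be realized. The closed subsemigroup $(\beta A^*)p_0$ contains an idempotent $p=rp_0$. Put $q=prq_0$. Then $pq=q$, and $(p,q)=(prp_0,prq_0)$ is realized.

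Fix such a pair. Choose $c$ with $K=F^{-1}(c)\in q$, and let $Y=\{y\in A^*:y^{-1}K\in q\}$. Then $\epsilon\in Y$. Given $m$, we have
\[
X'=\bigcap_{y\in Y\cap A^m}y^{-1}K\in q,\qquad X=\{w:w^{-1}X'\in q\}\in p,
\]
the latter because $pq=q$. Take $i$ as large as desired, with $t_i\ge m$, and take $a'\in A^{t_i}$ and $u\in H_i$ satisfying~\eqref{eq:realized}. Let $a$ be $a'$ without its first $m$ letters, and let $y\in Y\cap A^m$, so that $yaw=y*(a'w)$ for all $w$. If $w\in Q(u)$, then $a'w\in X'$, so $yaw\in K$. If $w\in P(u)$, then $(yaw)^{-1}K\supseteq(a'w)^{-1}X'\in q$, so $yaw\in Y$.
\end{proof}

\section{Preservation of hyperimmunities}\label{sec:hyp}

A function $\eta:\NN\to\NN$ is \emph{$Z$-hyperimmune} if every $Z$-computable function $b$ has $b(n)<\eta(n)$ for some $n$.

\begin{definition}[\cite{P17}]
Let $\kappa\le\omega$. A problem \emph{preserves $\kappa$ hyperimmunities} if, whenever $\eta_j$ is $Z$-hyperimmune for each $j<\kappa$, every $Z$-computable instance has a solution $G$ such that each $\eta_j$ is $Z\oplus G$-hyperimmune.
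\end{definition}

Suppose that finitely many problems have this property. By adding solutions one at a time, we obtain an $\omega$-model of $\RCA_0$ and of these problems which contains $Z$, and in which each $\eta_j$ is hyperimmune relative to every set. We say that such a model \emph{respects} the $\eta_j$. Weak K\"onig's lemma preserves $\omega$ hyperimmunities, by the hyperimmune-free basis theorem~\cite{JS}. We shall prove the two preservation theorems on which the separations of~\cite{LP} rest.

\begin{theorem}\label{thm:ovw}
$\OVW^0$ preserves $\omega$ hyperimmunities.
\end{theorem}

\begin{theorem}\label{thm:csl}
$\CSL^1$ preserves one hyperimmunity.
\end{theorem}

\begin{proof}[Proof of Main Theorems~\ref{main:ovw} and~\ref{main:csl}]
There is a $\Delta^0_2$ set $B$ such that the increasing enumerations $\eta_0$ of $B$ and $\eta_1$ of its complement are hyperimmune~\cite[Theorem 5.2]{Jockusch}. A computable approximation to $B$ is a 2-coloring of pairs whose infinite homogeneous sets lie inside $B$ or inside its complement. The enumeration of such a set dominates $\eta_0$ or $\eta_1$. Hence $\RT^2_2$ fails in any model of $\OVW^0$ that respects $\eta_0$ and $\eta_1$. A model of $\CSL^1$ that respects $\eta_0$ omits $\emptyset'$, and satisfies $\ODRT^3$ by~\eqref{eq:odrt}.
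\end{proof}

We prove Theorems~\ref{thm:ovw} and~\ref{thm:csl} together, as the cases $d=0$ and $d=1$ of one argument. Fix $Z$, a $Z$-computable finite coloring $f$ of $A^{<\omega,d}$, and $Z$-hyperimmune functions $\eta_0,\eta_1,\dots$. Give the other finite variable words a default color. Let $\M$ be an $\omega$-model of $\WKL_0$ that contains $Z$ and respects the $\eta_j$. We adopt these conventions.
\begin{itemize}
\item If $d=0$, all variable words are ordered, and ``bar'' means ordered bar.
\item If $d=1$, all the $\eta_j$ are equal, and $\M$ also satisfies $\OVW^0$. Such a model exists by the case $d=0$.
\end{itemize}
It will be enough to make infinitely many levels monochromatic.

\begin{lemma}\label{lem:merge}
Suppose that, for some color $c$ and infinitely many $m$, we have $f(G[\tau])=c$ for all $\tau\in A^{m,d}$. Then $f\oplus G$ computes a solution to $f$.
\end{lemma}

\begin{proof}
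List these $m$ as $m_0<m_1<\cdots$, and let $U=0^{m_0}x_0^{m_1-m_0}x_1^{m_2-m_1}\cdots$. This word is ordered, and $U[\tau]\in A^{m_j,d}$ for $\tau\in A^{j,d}$. So $G[U]$ is a solution.
\end{proof}

\subsection{Bars contain blocks}

\begin{lemma}\label{lem:barblock}
Every bar $D$ contains a $k$-block, for each $k\ge1$. If $d=0$, the block can be taken to be a level of the tree $\T^<$ for $A$ and $k$.
\end{lemma}

\begin{proof}
For $d=0$, combine Lemmas~\ref{lem:bar} and~\ref{lem:tree}(a). Let $d=1$. Consider the pairs $(u,\chi)$ with $u\in\T(n)$ and $\chi:A^{<n}\to k$. Call such a pair \emph{closed} if there is a variable word $y$ of length $n$, containing a variable, such that
\[
u[y]\in D\quad\text{and}\quad\chi\text{ is constant on }\{y[\sigma]:\sigma\in A^{<\dim y}\}.
\]
Extensions of a closed pair are closed, as one sees by padding $y$ with zeros. So the pairs that are not closed form a bounded tree in $\M$.

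Suppose that this tree has a path $(U,\chi)$ in $\M$. By $\OVW^0$, there is $V\in\M$ such that $\chi(V[\sigma])$ is independent of $\sigma\in A^*$. The word $U[V]$ has a prefix in $D$. So for large $n$, the word $y=V\uh n$ shows that the node of the path at level $n$ is closed, which is absurd. Hence the tree is finite, and for some $n$ all pairs of level $n$ are closed.

Let $H$ consist of the words in $D$ of length $N_n$ that contain a variable. Given a $k$-coloring $g$ of $S$, extend it arbitrarily to all variable words of length $N_n$, and take $u$ as in Lemma~\ref{lem:tree}(b). For $\sigma\in A^{<n}$, let $\chi(\sigma)$ be the common value of $g(u[z])$ over all $z\in A^{n,1}$ with head $\sigma x_0$. Let $y$ witness that $(u,\chi)$ is closed, so that $u[y]\in H$. The set $P(u[y])\subseteq P(u)$ is monochromatic. If $\tau\in A^{\dim y,1}$ has head $\sigma x_0$, then $y[\tau]$ has head $y[\sigma]x_0$, so $g(u[y][\tau])=\chi(y[\sigma])$. Thus $Q(u[y])$ is monochromatic as well.
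\end{proof}

\subsection{Diagonalization requirements}

We want $G$ to satisfy, for all $e$ and $j$, the requirement
\[
\R_{e,j}:\quad\Phi_e^{Z\oplus G}\text{ is partial, or }\Phi_e^{Z\oplus G}(n)<\eta_j(n)\text{ for some }n.
\]
When $G$ is replaced by a finite word $w$, computations are limited to $|w|$ steps. Say that a finite variable word $v$ \emph{forces $\R_{e,j}$ over $W$} if $W[V]$ satisfies $\R_{e,j}$ for every $V$ extending $v$. If $t\ge|v|$ and $V'$ begins with $e_t$, then $V'[V]$ extends $v$ whenever $V$ does. So forcing passes from $W$ to every $W'\le_tW$.

For finite variable words $v$ and $u$ with $|v|=t$, let
\[
\Ext(v,u)=\{(e_t\cat u)[z]:z\text{ is a variable word of length }t+\dim u\text{ extending }v\}.
\]
This set contains $v\cat u$, and its members extend $v$ and have length $t+|u|$. If $v'\in\Ext(v,u)$, then directly from the definition:
\begin{itemize}
\item[(E)] $P(v')\subseteq P(v)P(u)$. If $d=1$, every member of $Q(v')$ whose first $t$ symbols are letters lies in $P(v)Q(u)$.
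\end{itemize}

\begin{lemma}\label{lem:block}
Given $W\in\M$, $t$ and $k\ge1$, there are $W'\le_tW$ in $\M$ and a $k$-block $H$ with the following property. For every variable word $v$ of length $t$, every $u\in H$ and all $e,j<k$, some member of $\Ext(v,u)$ forces $\R_{e,j}$ over $W'$.
\end{lemma}

\begin{proof}
Consider the finitely many pairs $(v,e)$ with $|v|=t$ and $e<k$. Call $(v,e)$ \emph{dead} for $W'$ if there is $n$ such that $\Phi_e^{Z\oplus W'[V]}(n)$ diverges for every $V$ extending $v$. Like forcing, this persists under $\le_t$. Choose $W'\le_tW$ in $\M$ with as many dead pairs as possible, and call the other pairs \emph{alive}. For a dead pair, any member of $\Ext(v,u)$ will do.

Let $D_n$ be the set of all $u$ such that, for each alive pair $(v,e)$, the computation $\Phi_e^{Z\oplus W'[v']}(n)$ converges for some $v'\in\Ext(v,u)$. These sets are uniformly $Z\oplus W'$-computable. They are closed under extension, as one sees by padding $z$ with zeros.

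Each $D_n$ is a bar. Indeed, let $U\in\M$ and let $(v,e)$ be alive. By maximality, this pair is not dead for $W'[e_t\cat U]$. So $\Phi_e(n)$ converges with oracle $Z\oplus W'[(e_t\cat U)[V]]$ for some $V$ extending $v$. For all large $r$, it therefore converges with oracle $Z\oplus W'[v']$, where
\[
v'=(e_t\cat U)[V\uh(t+r)]\in\Ext(v,U[e_r]).
\]
Hence $U[e_r]\in D_n$ for large $r$.

Being a $k$-block is decidable. By Lemma~\ref{lem:barblock}, we can thus find $k$-blocks $H^n\subseteq D_n$ by a $Z\oplus W'$-computable search, using only levels of $\T^<$ if $d=0$. Let $b(n)$ be the largest output of the finitely many computations witnessing $H^n\subseteq D_n$, or $0$ if there are none. Since $b\in\M$, for each $j<k$ there is $n_j$ with $b(n_j)<\eta_j(n_j)$. Then $H^{n_j}$ has the required property for this $j$.

If $d=1$, the $\eta_j$ are equal and we take $H=H^{n_0}$. If $d=0$, let $H$ be the highest of the levels $H^{n_j}$, $j<k$. Each $u\in H$ extends a member of every $H^{n_j}$, so the witnesses for the latter extend to witnesses for $u$.
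\end{proof}

\subsection{Proof of Theorems~\ref{thm:ovw} and~\ref{thm:csl}}

\emph{Building the blocks.} Let $W_0=x_0x_1\cdots$ and $t_0=0$, and suppose that $W_i\in\M$ and $t_i$ are defined. If $d=0$, put $W_i'=W_i$. If $d=1$, apply $\OVW^0$ in $\M$ to the coloring $y\mapsto\tp_f(W_i[e_{t_i}y])$ of $A_{t_i}^*$, and put $W_i'=W_i[e_{t_i}U]$ for a solution $U$. Lemma~\ref{lem:block}, applied to $W_i'$, $t_i$ and $k=i+1$, gives $W_{i+1}$ and a block $H_i$. Let $t_{i+1}-t_i$ be the length of the words in $H_i$. Let $W$ be the limit of the $W_i$, and put $F(z)=f(W[z])$. Then:
\begin{itemize}
\item[(A)] If $|v|=t_i$, $u\in H_i$ and $e,j\le i$, then some member of $\Ext(v,u)$ forces $\R_{e,j}$ over $W$.
\item[(B)] If $d=1$, $z\in A^{<\omega,1}$, $|z|\ge t_i$ and $x_0$ occurs in $z\uh t_i$, then $F(z)=F(z\uh t_i)$.
\end{itemize}
Property (A) holds because $W\le_{t_{i+1}}W_{i+1}$. For (B), note that $W\le_{t_i}W_i'$, so every $W[e_{t_i}y]$ with $y\in A_{t_i}^*$ has the same $f$-type as $W[e_{t_i}]$, and apply~\eqref{eq:pointer}.

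\smallskip\noindent\emph{Selecting.} Take $c$ and $Y$ from Lemma~\ref{lem:select}. We build variable words $v_0=\epsilon,v_1,\dots$, each extending the previous one, with $P(v_s)\subseteq Y$. Given $v_s$, the lemma with $m=|v_s|$ supplies $i$ as large as we wish, $a_s\in A^{t_i-m}$ and $u_s\in H_i$ such that
\begin{equation}\label{eq:step}
P(v_s)\,a_s\,P(u_s)\subseteq Y\quad\text{and}\quad P(v_s)\,a_s\,Q(u_s)\subseteq F^{-1}(c).
\end{equation}
If $s$ is even, let $v_{s+1}=(v_sa_s)\cat u_s$. If $s=2\langle e,j\rangle+1$, take $i\ge e,j$ and use (A) to choose $v_{s+1}\in\Ext(v_sa_s,u_s)$ forcing $\R_{e,j}$ over $W$. In both cases $|v_{s+1}|=t_{i+1}$, and $P(v_{s+1})\subseteq Y$ by (E).

The even steps add variables, so $V=\bigcup_sv_s$ is an $\omega$-variable word. The odd steps ensure that $G=W[V]$ satisfies every requirement.

\smallskip\noindent\emph{Verifying the colors.} Let $s$ be even, $m=\dim v_s$ and $\tau\in A^{m,d}$. We check that $z=V[\tau]$ has $F(z)=c$, that is, $f(G[\tau])=c$.

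If $d=0$, then $z=v_s[\tau]\,a_s\,u_s[\epsilon]$, and~\eqref{eq:step} applies. If $d=1$, then $z$ extends $v_s[\tau]$, so its first $x_0$ lies in $[\,|v_r|,|v_{r+1}|\,)$ for some $r<s$. By (E), the prefix $z\uh|v_{r+1}|$ belongs to $P(v_r)\,a_r\,Q(u_r)$, so it has color $c$ by~\eqref{eq:step}. By (B), so does $z$.

By Lemma~\ref{lem:merge}, $Z\oplus G$ computes a solution to $f$. Each $\eta_j$ is $Z\oplus G$-hyperimmune, so both theorems follow. \qed

\section{Weakly low basis theorem}\label{sec:low}

The main theorems are now proved. For completeness we recover the basis theorem of~\cite{LP}. The argument here is essentially theirs, arranged along the lines of Section~\ref{sec:aca}.

\begin{theorem}
If $X$ has PA degree over $Z'$, then every $Z$-computable instance $f:A^*\to\ell$ of $\OVW^0$ has a solution $G$ with $(Z\oplus G)'\le_TX$. Taking $X$ low over $Z'$, we get $(Z\oplus G)''\le_TZ''$.
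\end{theorem}

\begin{proof}
All variable words are ordered. For $y\in A^*$, let $c_{W,t}(y)$ be the map $\sigma\mapsto f(W[\sigma y])$ on $A^t$. We define numbers $t_s$ and words $W_s$ that are low over $Z$, starting from $t_0=0$ and $W_0=x_0x_1\cdots$.

At stage $s$, put $W=W_s$ and $t=t_s$, and form $\T^<$ for $\ell^{|A|^t}$ colors. The \emph{tasks} are the variable words $v$ of length $t$ if $s=2e$, and the maps $\gamma:A^t\to\ell$ if $s$ is odd. Attach to them the sets
\begin{align*}
D_v&=\{u:\Phi_e^{Z\oplus W[v']}(e)\text{ converges for some }v'\in\Ext(v,u)\},\\
D_\gamma&=\{u:c_{W,t}(u[\sigma])=\gamma\text{ for some }\sigma\in A^{<\dim u}\}.
\end{align*}
As long as $\T^<\setminus D_\alpha$ is infinite for some unmarked task $\alpha$, mark $\alpha$, choose a path $U$ of this tree with $W\oplus U$ low over $Z$, replace $W$ by $W[e_t\cat U]$, and recompute the sets. When this stops, put $W_{s+1}=W$. Choose $n\ge1$ with $\T^<(n)\subseteq D_\alpha$ for all unmarked $\alpha$, and put $t_{s+1}=t+N_n$. By the uniform low basis theorem~\cite{JS}, $Z'$ can carry out this construction on lowness indices.

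Now let $W$ be the limit and $c_s=c_{W,t_s}$. A map $\gamma$ marked at stage $s$ is not a value of $c_s$. If $v$ is marked at stage $2e$, then $\Phi_e^{Z\oplus W[V]}(e)$ diverges for all $V$ extending $v$. Let $I_0=\{\epsilon\}$. Let $I_{s+1}$ consist of the variable words $v'$ of length $t_{s+1}$ such that $v=v'\uh t_s$ is in $I_s$ and:
\begin{itemize}
\item if $s=2e$, then $v$ is marked or $\Phi_e^{Z\oplus W_{s+1}[v']}(e)$ converges;
\item if $s$ is odd, then $\dim v'>\dim v$ and $f(W[v'[\sigma]])$ is independent of $\sigma\in A^{\dim v}$.
\end{itemize}

We claim that for every $y\in A^*$, the map $c_s(y)$ is constant on $P(v)$ for some $v\in I_s$. This is trivial for $s=0$. For the step, let $n$ be as chosen at stage $s$, and color $y'\in A^{N_n}$ by $c_s(y'y)$. Lemma~\ref{lem:tree}(a) gives $u\in\T^<(n)$ such that $P(u)$ has a single color $\gamma$. By induction, $\gamma$ is constant on $P(v)$ for some $v\in I_s$. By (E), $c_{s+1}(y)$ is constant on $P(v')$ for every $v'\in\Ext(v,u)$. If $s$ is even, one of these $v'$ is in $I_{s+1}$, because $v$ is marked or $u\in D_v$. If $s$ is odd, then $\gamma$ is unmarked, so $c_s(u[\sigma])=\gamma$ for some $\sigma\in A^{<n}$, and $v'=v\cat u[\sigma x_00\cdots0]$ is in $I_{s+1}$.

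The $I_s$ are thus the levels of an infinite tree that is computable and computably bounded relative to $Z'$. So $X$ computes a path $V$. Let $G_0=W[V]$. Then $e\in(Z\oplus G_0)'$ if and only if $V\uh t_{2e}$ is unmarked at stage $2e$, whence $(Z\oplus G_0)'\le_TX$. By the odd stages, $f$ is constant on $\{G_0[\sigma]:\sigma\in A^m\}$ for infinitely many $m$. One color occurs infinitely often, and Lemma~\ref{lem:merge} gives a solution $G\le_TZ\oplus G_0$.
\end{proof}

\section{Applications and conclusion}

The applications to the triangle-free Henson graph in~\cite[Section 9]{LP} draw on that paper through Theorem~\ref{thm:csl}, Main Theorem~\ref{main:aca} and its inductive step. They can therefore be based on the proofs above. The strong preservation theorems of~\cite{LP}, and its results on level and cohesive variants, are of independent interest. We have bypassed them and do not reprove them.

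\end{document}
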